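\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sc}{\mathcal S_c}
\newcommand{\Nc}{\mathcal N_c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[The sharp range on manifolds with ends]{Poisson area and maximal functions on manifolds with ends: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On $\mathbb R^m\sharp(\mathbb R^n\times\mathbb S^{m-n})$, $m>n\geq3$, Chen, Li and Yan introduced restricted cones for which the Poisson area and non-tangential maximal functions have equivalent $L^p$ norms when $1\leq p\leq2$. We show that this equivalence holds if and only if $(m-n)/(m-2)\leq p<\infty$. Below the critical exponent, no square function of any kind characterizes the maximal function. More generally, on any connected sum of manifolds satisfying volume doubling and the Poincar\'e inequality, we give a necessary and sufficient condition in terms of the volume growth of the ends. The ends may be parabolic, and the condition always holds for $1\leq p<\infty$.
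\end{abstract}

\maketitle

\section{Introduction}

In 1972, Fefferman and Stein \cite{FS} proved that the area function and the non-tangential maximal function of a harmonic function on the upper half-space, vanishing at infinite height, have comparable $L^p$ quasi-norms for every $0<p<\infty$; see also \cite{BG}. Characterizations of this type hold for all $0<p\leq1$ on doubling spaces with Gaussian heat kernel bounds; see \cite{SY} and the references there.

Less is known without doubling. Stein's semigroup theory \cite{St} treats radial maximal functions and $g$-functions for $p>1$, and the Poisson $g$-function is of weak type $(1,1)$ on every complete manifold \cite{LLL}. Vertical and horizontal square functions on manifolds with ends are studied in \cite{BS}. On manifolds of exponential growth, natural definitions of $H^1$ can give different spaces \cite{MMVV}.

Let $M$ be a complete manifold with ends, joined along a compact set $K$. Let $\mu$ be its measure and $\Delta\geq0$ its Laplacian. Put
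$$
V(x,r)=\mu(B(x,r)),\qquad \rho(x)=1+d(x,K),\qquad P_t=e^{-t\sqrt\Delta},
$$
and $P_*f=\sup_{t>0}|P_tf|$. Chen, Li and Yan \cite{CLY} considered $M=\mathbb R^m\sharp\mathcal R^n$, where $\mathcal R^n=\mathbb R^n\times\mathbb S^{m-n}$ and $m>n\geq3$. They showed that the usual cones give unbounded operators on $L^p$, $1<p<2$. For $0<c\leq1/100$ they introduced
\begin{gather*}
\Gamma_c(x)=\{(y,t):t>0,\ d(x,y)<\min\{t,c\rho(x)\}\},\\
\Nc f(x)=\sup_{\Gamma_c(x)}|P_tf(y)|,\qquad
\Sc f(x)^2=\iint_{\Gamma_c(x)}|\nabla_{y,t}P_tf(y)|^2\frac{t\,d\mu(y)\,dt}{V(y,t)}.
\end{gather*}
They proved $\|\Sc f\|_p\lesssim\|\Nc f\|_p$ for $0<p\leq2$ and the converse for $1\leq p\leq2$ \cite[Theorems 1.2, 1.4 and 5.1]{CLY}. One might expect the equivalence for every $p$, as in Euclidean space. Our first result shows that there is a critical exponent instead.

\begin{theorem}\label{thm:model}
Let $M=\mathbb R^m\sharp\mathcal R^n$, $m>n\geq3$, and let $0<p<\infty$. The equivalence $\|\Sc f\|_p\approx\|\Nc f\|_p$ holds for all $f\in L^2(M)$ if and only if
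$$
p\geq p_0:=\frac{m-n}{m-2}.
$$
For $p<p_0$, the inequality $\|\Nc f\|_p\lesssim\|\Sc f\|_p$ fails on $C_c^\infty(M)$.
\end{theorem}

This is a case of a general criterion. Let $M_1,\dots,M_k$ be complete, connected, noncompact Riemannian manifolds, each satisfying volume doubling and the scale-invariant $L^2$ Poincar\'e inequality. From now on,
$$
M=M_1\sharp\cdots\sharp M_k
$$
is their connected sum, as in \cite{GS}. Thus $K$ is a smooth compact connected domain, and $M\setminus K$ is the disjoint union of sets $E_i$. Each $\overline{E_i}$ is identified isometrically with $\overline{M_i\setminus K_i}$, where $K_i\subset M_i$ is a smooth compact domain. Fix $o_i$ in the interior of $K_i$, and let $V_i(R)$ be the volume of $B(o_i,R)$ in $M_i$. For $R\geq1$ put
$$
I_i(R)=\int_1^{2R}\frac{s\,ds}{V_i(s)},\qquad I(R)=\min_iI_i(R),\qquad
\Lambda_{ij}(R)=\frac{R^2I(R)}{I_i(R)I_j(R)}.
$$
By Lemma \ref{lem:resolvent}, $\Lambda_{ij}(R)$ measures the mass exchanged between two ends at scale $R$.

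\begin{theorem}\label{thm:main}
Let $0<p<\infty$ and $0<c\leq1/100$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item For every $f\in\bigcup_{1\leq q<\infty}L^q(M)$, with infinite values allowed,
$$
\|\Sc f\|_p\approx\|\Nc f\|_p\approx\|P_*f\|_p .
$$
\item There are a $\sigma$-finite measure space $\Sigma$, a Hilbert space $\mathcal H$, and a linear map
$$
T:\{f\in C_c^\infty(M):\Nc f\in L^p\}\longrightarrow L^p(\Sigma;\mathcal H)
$$
such that $\|Tf\|_p\approx\|\Nc f\|_p$.
\item For all $i\neq j$,
\begin{equation}\label{eq:criterion}
\sup_{R\geq1}\frac{V_i(R)^{1-p}\Lambda_{ij}(R)^p}{V_j(R)}<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

Every square function is the pointwise norm of a linear map as in (ii). So when \eqref{eq:criterion} fails, no other choice of cone, weight or derivative in the area function restores the equivalence with $\Nc$ or $P_*$.

\begin{corollary}\label{cor:range}
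\begin{enumerate}[(1)]
\item On every such $M$, assertion (i) holds for $1\leq p<\infty$. In particular,
$$
\|\Sc f\|_p\approx\|f\|_p,\qquad 1<p<\infty,\quad f\in L^p(M).
$$
\item Suppose $V_i(R)\approx R^{n_i}$ for $R\geq1$, and put $m=\max n_i$, $n=\min n_i$. If $m=n$, then (i) holds for all $p>0$. If $m>n>2$, it holds exactly when $p\geq(m-n)/(m-2)$. If $m>n$ and $n\leq2$, it holds exactly when $p\geq1$.
\end{enumerate}
\end{corollary}

To prove that (ii) implies (iii), we place data in one end and follow their Poisson extension into a larger one. By polynomial approximation, the extension there can be moved to any height while the data stay in a fixed ball. The maximal function sees pieces at distant heights one at a time. This is incompatible with Khintchine's inequality.

To prove that (iii) implies (i), we split the cones at a height comparable to $\rho$, as in \cite{CLY}. Below that height we adapt the classical good-$\lambda$ and stopping graph arguments \cite{BG,FS,KKPT}. Above it, we dominate harmonic functions by a sum of resolvent weights. A barrier controls the region over the compact part, and analyticity in $t$ carries estimates from small heights to large ones.

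Section \ref{sec:geometry} contains the resolvent estimates. Section \ref{sec:counter} proves the necessity of \eqref{eq:criterion}. Sections \ref{sec:local} and \ref{sec:top} treat small and large heights, and Section \ref{sec:proof} completes the proofs. Section \ref{sec:further} uses the same weights to enlarge the cones on $\mathbb R^m\sharp\mathcal R^n$.

Constants may depend on $M$, $p$ and $c$, but never on the scale $R$. A function $u$ on $M\times(0,\infty)$ is harmonic if $\partial_t^2u=\Delta u$, and $\nabla u$ is its full gradient. By taking real and imaginary parts, we may assume that $u$ is real. We write $u^+=\sup_{t>0}|u(\cdot,t)|$, and we define $\Sc u$ with $u$ in place of $P_tf$.

\section{Geometry and estimates for the resolvent}\label{sec:geometry}

\subsection{Volumes and local estimates}
We use the following standard consequences of doubling and the Poincar\'e inequality; see \cite[Chapter 5]{SC}. There are $0<\delta\leq1\leq\nu$ such that
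\begin{equation}\label{eq:volume}
(R/r)^\delta\lesssim V_i(R)/V_i(r)\lesssim(R/r)^\nu,\qquad 0<r\leq R.
\end{equation}
With distances and volumes taken in $M_i$, its heat kernel satisfies
\begin{equation}\label{eq:LY}
\frac{e^{-Cd(x,y)^2/s}}{V(y,\sqrt s)}\lesssim h^{(i)}_s(x,y)\lesssim\frac{e^{-d(x,y)^2/(Cs)}}{V(y,\sqrt s)}.
\end{equation}
Each of $V_i$, $I_i$, $\Lambda_{ij}$ has comparable values at $R$ and $2R$. Also $I_i(R)\gtrsim R^2/V_i(R)$, so that
\begin{equation}\label{eq:Lambda}
\Lambda_{ij}(R)\lesssim\min\{V_i(R),V_j(R)\}.
\end{equation}

Put $D_R=\{\rho<R\}$ and $v(x)=V(x,\rho(x)/2)$. Then $\mu(E_i\cap D_R)\approx V_i(R)$ for $R\geq2$. Moreover, $v\approx V_i(\rho)$ on $E_i$ and $v\approx1$ on $K$. For fixed $a>0$, doubling on the $M_i$ shows that any subset of $M$ is covered by balls $B(x,a\rho(x))$ centred in it, with boundedly many centres in each shell $\{R/2<\rho\leq R\}$. We call this a Whitney covering.

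A ball $B(x,r)$ with $r\leq\rho(x)/2$ either is a ball of some $M_i$ or lies in a fixed compact set. Doubling and the Poincar\'e inequality therefore hold uniformly for these balls, and they pass to products with $\mathbb R$. Let $Z=B(x,r)\times(s-r,s+r)$ with $r\leq\rho(x)/8$, and let $w$ be harmonic on the doubled cylinder $2Z$. Then
\begin{gather}
\sup_Zw\leq C\inf_Zw\qquad\text{if }w>0\text{ on }2Z,\label{eq:Harnack}\\
\sup_Z|w|^q\leq\frac{C_q}{|2Z|}\iint_{2Z}|w|^q,\qquad0<q<\infty,\label{eq:MV}\\
\Big(\operatorname*{osc}_Zw\Big)^2\leq\frac{Cr^2}{|2Z|}\iint_{2Z}|\nabla w|^2.\label{eq:osc}
\end{gather}
Estimate \eqref{eq:MV} also holds for nonnegative subharmonic functions.

Define
$$
\cM F(x)=\sup_{r\leq\rho(x)/20}\Big(\frac1{V(x,r)}\int_{B(x,r)}|F|^{p/2}d\mu\Big)^{2/p}.
$$
By the Vitali lemma, $\cM$ is bounded on $L^p$. If $u$ is harmonic and $a\geq1$, then
\begin{equation}\label{eq:radial}
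|u(y,t)|\leq C_a\cM u^+(x)\qquad\text{when }d(x,y)\leq\min\{at,\rho(x)/40\}.
\end{equation}
Indeed, apply \eqref{eq:MV} at $(y,t)$ with $q=p/2$ and $r=\min\{t/4,\rho(x)/200\}$, and note that $d(x,y)+2r\leq\min\{C_ar,\rho(x)/20\}$. In particular,
\begin{equation}\label{eq:N-radial}
\|\Nc f\|_p\approx\|P_*f\|_p,\qquad0<p<\infty.
\end{equation}

Let $u=P_tf$ with $f\in L^q$, $1\leq q<\infty$. Contractivity, \eqref{eq:MV} and Caccioppoli's inequality give, for each $\theta>0$,
\begin{equation}\label{eq:apriori}
|u(y,t)|+\rho(y)|\partial_tu(y,t)|\leq C_{\theta,q}\|f\|_q,\qquad t\geq\theta\rho(y).
\end{equation}
Furthermore, $u(y,t)\to0$ as $t\to\infty$ for every $y$. For $f\in L^2$ this follows from \eqref{eq:MV}, because $\mu(M)=\infty$ gives $\|P_tf\|_2\to0$. The general case follows from \eqref{eq:apriori} by density.

\subsection{The resolvent}
For $R\geq1$ put
$$
J_R=(1+R^2\Delta)^{-1}=R^{-2}\int_0^\infty e^{-s/R^2}e^{-s\Delta}\,ds .
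$$
Since $M$ has polynomial volume growth, it is stochastically complete \cite[Theorem 9.1]{G}, and $J_R1=1$. We use the following comparison principle. Suppose that $w$ is continuous on $\overline\Omega$, that $w_+\in L^2(\Omega)$, that $(1+R^2\Delta)w\leq0$ in $\Omega$, and that $w\leq0$ on $\partial\Omega$. Then $w\leq0$ in $\Omega$. This follows by testing with $\zeta^2w_+$, where the cutoffs $\zeta$ increase to $1$ and $\|\nabla\zeta\|_\infty\to0$.

Let $J_R^{(i)}$ be the corresponding operator on $M_i$, and let $G_i(x)$ be its kernel at $(x,o_i)$. We often omit the argument $R$. Integration of \eqref{eq:LY} gives
\begin{equation}\label{eq:G}
\begin{gathered}
G_i\approx R^{-2}I_i\ \text{ on }\partial E_i,\qquad G_i\lesssim R^{-2}I_i\ \text{ on }E_i,\\
G_i\gtrsim V_i^{-1}\ \text{ on }E_i\cap D_{8R},\qquad
G_i\lesssim V_i^{-1}e^{-\rho/(CR)}\ \text{ on }E_i\setminus D_R .
\end{gathered}
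\end{equation}
Since $\int_{M_i}G_i=1$, these bounds and H\"older's inequality on $E_i\cap D_R$ yield
\begin{equation}\label{eq:Gp}
\int_{E_i}G_i\,d\mu\approx1,\qquad\int_{E_i}G_i^p\,d\mu\lesssim V_i^{1-p}\quad(0<p\leq1).
\end{equation}

The next proof determines the resolvent on $K$ from conservation of mass. It is modelled on the integrated resolvent method of Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS}. For product ends, finer information is given in \cite{HS}.

\begin{lemma}\label{lem:resolvent}
Let $A\subset E_j$ be bounded and measurable, with $A\cap D_3$ either empty or equal to $E_j\cap D_3$. Put $\alpha=\int_AG_j\,d\mu\leq1$. Then
\begin{align}
J_R\one_A&\approx\alpha\Lambda_{ij}G_i&&\text{on }E_i,\ i\neq j,\label{eq:cross}\\
J_R\one_A&\leq J_R^{(j)}\one_A+C\alpha\Lambda_{jj}G_j&&\text{on }E_j.\label{eq:same}
\end{align}
Moreover,
\begin{equation}\label{eq:small}
\|J_R\one_{D_r}\|_\infty\lesssim(r/R)^\delta,\qquad r\geq3.
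\end{equation}
\end{lemma}

\begin{proof}
Let $A'=A$ or $A'=K$. On the connected set $D_3$, the function $J_R\one_{A'}$ is the sum of a nonnegative solution of $(R^{-2}+\Delta)w=0$ and of
$$
R^{-2}(R^{-2}+\Delta_{D_3})^{-1}\one_{A'\cap D_3},
$$
where $\Delta_{D_3}$ is the Dirichlet Laplacian. On $\{\rho\leq5/2\}$ the latter term is either zero or comparable to $R^{-2}$, because $0<R^{-2}\leq1$. The classical Harnack inequality applies to the former term. Hence
\begin{equation}\label{eq:core}
\max_{\rho\leq5/2}J_R\one_{A'}\lesssim\min_{\rho\leq5/2}J_R\one_{A'}.
\end{equation}

Put $b=\max_KJ_R\one_K$. By \eqref{eq:G}, \eqref{eq:core} and comparison, $J_R\one_K\approx bR^2G_i/I_i$ on $E_i$. Since $I_i\lesssim R^2$,
$$
\mu(K)=\int_MJ_R\one_K\,d\mu\approx b\Big(1+\sum_i\frac{R^2}{I_i}\Big)\approx\frac{bR^2}{I}.
$$
Thus $b\approx R^{-2}I$, and $J_R\one_K\approx(I/I_j)G_j$ on $E_j$. By symmetry and \eqref{eq:core}, on $K$ we have
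$$
J_R\one_A\approx\int_KJ_R\one_A\,d\mu=\int_AJ_R\one_K\,d\mu\approx\alpha I/I_j .
$$
Comparison with a multiple of $G_i$ proves \eqref{eq:cross}. Applied to $J_R\one_A-J_R^{(j)}\one_A$ on $E_j$, it proves \eqref{eq:same}.

For \eqref{eq:small}, take $A=E_j\cap D_r$. By \eqref{eq:volume} and \eqref{eq:LY}, the heat extension of $\one_A$ on $M_j$ at time $s$ is at most $C(r/\sqrt s)^\delta$. Hence $J_R^{(j)}\one_A\lesssim(r/R)^\delta$. The same bound holds for $\alpha=J_R^{(j)}\one_A(o_j)$. Since $\Lambda_{ij}G_i\lesssim1$ on $E_i$, it holds for $J_R\one_A$ on $M$. Finally, $J_R\one_K\lesssim R^{-2}I\lesssim R^{-\delta}$.
\end{proof}

Put
$$
\omega_{j,R}=J_R\one_{E_j\cap D_{8R}},\qquad
X_j(R)=V_j(R)+\sum_{i\neq j}V_i(R)^{1-p}\Lambda_{ij}(R)^p .
$$
Condition \eqref{eq:criterion} says that $X_j\lesssim V_j$ for each $j$.

\begin{lemma}\label{lem:weights}
The function $\omega=\omega_{j,R}$ has the following properties.
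\begin{enumerate}[(a)]
\item $\omega(y)\approx\omega(x)$ if $\rho(x)\leq4R$ and $d(x,y)\leq\rho(x)/8$.
\item $\omega(x)\gtrsim(\rho(x)/R)^2$ if $x\in E_j\cup K$ and $\rho(x)\leq4R$.
\item $J_R(\omega\one_{D_{\varepsilon R}})\leq C\varepsilon^\delta\omega$ on $M$ for $0<\varepsilon\leq1$.
\item $\|\omega\|_p^p\lesssim X_j(R)$ if $0<p\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $2\leq\rho(x)\leq4R$. On $B(x,\rho(x)/4)$, the function $(1+R^2\Delta)\omega$ is a constant $\gamma$, equal to $1$ if $x\in E_j$ and to $0$ otherwise. So
$$
w(y,s)=\omega(y)\cos(s/R)+\gamma\,(1-\cos(s/R))
$$
is positive and harmonic on this ball times $(-R,R)$. Estimate \eqref{eq:Harnack} gives (a). It also gives $\omega(x)\gtrsim w(x,\rho(x)/16)$, which proves (b). For $\rho(x)<2$, use \eqref{eq:core}.

Take a Whitney covering of $D_{\varepsilon R}$ by balls $B=B(x_B,\rho(x_B)/8)$. By (a) and \eqref{eq:small},
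$$
J_R(\omega\one_B)\leq C(\rho(x_B)/R)^\delta\,\omega
$$
on $\overline B$. Since $(1+R^2\Delta)\omega\geq0$, comparison extends this inequality to $M$. Summing over $B$ proves (c).

Finally, (d) follows from Lemma \ref{lem:resolvent}, \eqref{eq:Gp} and \eqref{eq:Lambda}. Here we use $\omega\leq1$ on $K$, and $J_R^{(j)}\one_{E_j\cap D_{8R}}\lesssim e^{-\rho/(CR)}$ on $E_j$, which follows from \eqref{eq:LY}.
\end{proof}

\section{Counterexamples for small $p$}\label{sec:counter}

\begin{proposition}\label{prop:counter}
Suppose that \eqref{eq:criterion} fails. There is $C$ such that, for every large $N$, there are $f_1,\dots,f_N\in C_c^\infty(M)$ with
$$
\min_l\|P_*f_l\|_p\geq C^{-1},\qquad
\Big\|P_*\sum_lc_lf_l\Big\|_p\leq C\max_l|c_l|\quad\text{for all scalars }c_l .
$$
\end{proposition}

\begin{proof}
By \eqref{eq:Lambda}, we have $p<1$. Fix $j$ such that $X_j/V_j$ is unbounded. For $R\geq2$, take $x_R\in E_j$ with $\rho(x_R)=2R$, and put
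$$
B=B(x_R,R/8),\qquad\Omega=M\setminus\overline{4B},\qquad F_\tau=(\tau^2+R^2\Delta)^{-1}\one_B\quad(\tau>0).
$$
The functions $F_\tau$ are positive and decrease with $\tau$. We shall use finite propagation speed \cite{CGT}: the operator $\cos(s\sqrt\Delta)$ enlarges supports by a distance at most $|s|$.

\smallskip\noindent\emph{A majorant.}
Let $\tau\geq1$. Then
$$
F_\tau=\tau^{-1}\int_0^\infty e^{-\tau s}\cos(sR\sqrt\Delta)\one_B\,ds .
$$
So the $L^2$ norm of $F_\tau$ outside $3B$ is at most $e^{-\tau/4}\mu(B)^{1/2}$. The function $F_\tau$ is subharmonic there. By \eqref{eq:MV} and Lemma \ref{lem:weights}(b), we get $F_\tau\lesssim e^{-\tau/4}\omega_{j,R}$ on $\partial\Omega$. Comparison gives the same bound on $\Omega$. For $\tau\geq2^{-l}$, we also have $F_\tau\leq4^lJ_{2^lR}\one_B\leq4^l\omega_{j,2^lR}$. Hence, for each integer $L\geq1$,
\begin{equation}\label{eq:Y}
F_1+\int_0^\infty\tau^{2L+1}e^{\tau/8}F_\tau\,d\tau\leq C_LY\ \text{ on }\Omega,\qquad
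Y=\sum_{l\geq0}4^{-Ll}\omega_{j,2^lR}.
\end{equation}
By Lemma \ref{lem:weights}(d) and $X_j(2R)\lesssim X_j(R)$, we can fix $L=L(M,p)$ so that
\begin{equation}\label{eq:Yp}
\|Y\|_p^p\lesssim X_j(R).
\end{equation}

\smallskip\noindent\emph{The extension away from the data.}
Let $\Phi$ be an even Schwartz function with $\operatorname{supp}\widehat\Phi\subset[-1/16,1/16]$, whose entire extension satisfies $|\Phi(i\tau)|\leq C_\Phi\tau^{2L}e^{\tau/8}$ for $\tau>0$. Put $f=\frac\pi2\Phi(R\sqrt\Delta)\one_B$. By finite propagation and elliptic regularity, $f\in C_c^\infty(M)$. We claim that
\begin{equation}\label{eq:sine}
P_{Rt}f(x)=\int_0^\infty\tau\Phi(i\tau)\sin(t\tau)F_\tau(x)\,d\tau,\qquad x\in\Omega,\ t>0.
\end{equation}
The function $(\Phi(s)-\Phi(i\tau))/(s^2+\tau^2)$ is even and entire in $s$, has exponential type at most $1/16$, and is $O(s^{-2})$ on the real axis. The Paley--Wiener theorem and finite propagation give
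$$
(\tau^2+R^2\Delta)^{-1}\Phi(R\sqrt\Delta)\one_B=\Phi(i\tau)F_\tau\quad\text{on }\Omega.
$$
Now use
$$
\frac\pi2e^{-ts}=\lim_{A\to\infty}\int_{1/A}^A\frac{\sin(t\tau)}{\tau}\,\frac{\tau^2}{\tau^2+s^2}\,d\tau,\qquad s\geq0.
$$
These integrals are bounded uniformly in $A$ and $s$, by the second mean value theorem. The spectral theorem gives \eqref{eq:sine} as a limit in $L^2(\Omega)$. By the bounds leading to \eqref{eq:Y}, the integral converges locally uniformly, so the identity holds pointwise.

\smallskip\noindent\emph{The choice of the data.}
Let $\Phi_0$ be the Fourier transform of a smooth even probability density supported in $[-1/16,1/16]$. Then $1\leq\Phi_0(i\tau)\leq e^{|\tau|/16}$.

The functions $Q(\tau)e^{-|\tau|/16}$, with $Q$ a polynomial, are dense in $C_0(\mathbb R)$. This is the classical case of Bernstein's approximation problem. Indeed, if a finite measure $\lambda$ annihilates them, then the Fourier transform of $e^{-|\tau|/16}\lambda$ is analytic in a strip and vanishes to infinite order at zero.

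For $1\leq l\leq N$ put $s_l=\pi lN$. The function $\sin(s_l\tau)\one_{[1,2]}(\tau)$ is continuous. We can therefore choose an even polynomial $Q_l$ with
$$
\Big|Q_l(\tau)-\frac{\sin(s_l\tau)\one_{[1,2]}(\tau)}{\tau^{2L+1}\Phi_0(i\tau)}\Big|\leq\frac{e^{\tau/16}}N,\qquad\tau>0.
$$
Set $\Phi_l(s)=(-s^2)^LQ_l(is)\Phi_0(s)$ and $f_l=\frac\pi2\Phi_l(R\sqrt\Delta)\one_B$. The functions $\Phi_l$ do not depend on $R$. By \eqref{eq:Y} and \eqref{eq:sine}, for $x\in\Omega$ and $t>0$,
\begin{equation}\label{eq:error}
|P_{Rt}f_l(x)-U_l(x,t)|\lesssim\frac{Y(x)}N,\quad
U_l(x,t)=\int_1^2\sin(s_l\tau)\sin(t\tau)F_\tau(x)\,d\tau .
\end{equation}

\smallskip\noindent\emph{The upper bound.}
Since $F_\tau$ decreases in $\tau$, the second mean value theorem gives
$$
|U_l(x,t)|\leq F_1(x)\min\{1,2/|t-s_l|\}.
$$
For each $t$, at most one $l$ satisfies $|t-s_l|<\pi N/2$. Hence $\sum_l|U_l|\leq3F_1$. If $|c_l|\leq1$, it follows that $P_*\sum c_lf_l\lesssim Y$ on $\Omega$. On $\overline{4B}$ we use H\"older's inequality and the $L^2$ boundedness of $P_*$. With \eqref{eq:Yp}, this gives
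\begin{equation}\label{eq:c-upper}
\Big\|P_*\sum_lc_lf_l\Big\|_p^p\lesssim X_j(R)+\Big(\sum_l\|\Phi_l\|_{L^\infty(\mathbb R)}\Big)^pV_j(R).
\end{equation}

\smallskip\noindent\emph{The lower bound.}
We have $U_l(x,s_l)\geq F_2(x)/2$. Also $F_2=\frac14J_{R/2}\one_B$. By \eqref{eq:G} and \eqref{eq:cross}, $F_2\gtrsim\Lambda_{ij}(R)/V_i(R)$ on $E_i\cap D_R$ for $i\neq j$. Integrating over these sets and using \eqref{eq:error}, we obtain
\begin{equation}\label{eq:c-lower}
X_j(R)-V_j(R)\lesssim\|P_*f_l\|_p^p+N^{-p}X_j(R).
\end{equation}
The constants in \eqref{eq:c-upper} and \eqref{eq:c-lower} are independent of $N$ and $R$. Given a large $N$, choose $R$ so that $V_j(R)/X_j(R)$ is sufficiently small, and divide each $f_l$ by $X_j(R)^{1/p}$.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii) in Theorem \ref{thm:main}]
Suppose that (ii) holds and (iii) fails, so that $p<1$. Take the functions of Proposition \ref{prop:counter} and independent random signs $\epsilon_l$. By \eqref{eq:N-radial}, Khintchine's inequality in $\mathcal H$, and the reverse Minkowski inequality in $L^{p/2}$,
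$$
1\gtrsim\mathbb E\Big\|\sum_l\epsilon_lTf_l\Big\|_p^p
\approx\Big\|\sum_l|Tf_l|_{\mathcal H}^2\Big\|_{p/2}^{p/2}
\geq\Big(\sum_l\|Tf_l\|_p^2\Big)^{p/2}\gtrsim N^{p/2}.
$$
This is impossible for large $N$.
\end{proof}

\section{Bounds at small heights}\label{sec:local}

This section does not use \eqref{eq:criterion}. From now on, $\theta=10^{-6}c$. Let $\mathcal S^0u(x)$ be the part of $\Sc u(x)$ with $t<\theta\rho(x)$.

\subsection{Energy above a Lipschitz graph}

\begin{lemma}\label{lem:graph}
Let $u$ be harmonic and let $B$ be a ball of radius $r$. Let $\psi>0$ be $4$-Lipschitz on $M$, with $\psi\leq20r$ on $2B$. Put $\Omega=\{(y,t):y\in2B,\ \psi(y)<t<60r\}$. Then
\begin{align}
\int_B\int_{2\psi}^{40r}t|\nabla u|^2\,dt\,d\mu&\lesssim\mu(2B)\sup_\Omega u^2,\label{eq:graph1}\\
\int_B\min_{\psi\leq t\leq2\psi}u^2\,d\mu&\lesssim\iint_\Omega t|\nabla u|^2+\int_{2B}u(y,60r)^2\,d\mu(y).\label{eq:graph2}
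\end{align}
\end{lemma}

\begin{proof}
Put $\chi=\min\{1,(t/\psi-1)_+\}$, so that $|\nabla\chi|\leq9\partial_t\chi$ and $t\partial_t\chi\leq2$. Let $0\leq\zeta\leq1$ be a Lipschitz cutoff with $|\nabla\zeta|\lesssim1/r$, equal to $1$ on $B\times(0,40r]$ and to $0$ outside $2B\times(0,60r)$. Testing the equation with $t\chi^2\zeta^2u$ gives
$$
\iint t\chi^2\zeta^2|\nabla u|^2+\iint tu\,\nabla u\cdot\nabla(\chi^2\zeta^2)=\frac12\iint u^2\,\partial_t(\chi^2\zeta^2).
$$
For each $y$, the integrals $\int t|\nabla(\chi\zeta)|^2dt$ and $\int|\partial_t(\chi^2\zeta^2)|\,dt$ are bounded. Young's inequality gives \eqref{eq:graph1}.

Put $\mathcal E=\iint_\Omega t|\nabla u|^2$ and $\mathcal I=\iint u^2\zeta^2\partial_t(\chi^2)$. The left side of \eqref{eq:graph2} is at most $\mathcal I$. The same identity and Cauchy--Schwarz give
$$
\mathcal I\lesssim\mathcal E+(\mathcal I\mathcal E)^{1/2}+r^{-1}\iint_\Omega u^2 .
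$$
To bound the last term, integrate the inequality
$$
|u(y,t)-u(y,60r)|^2\leq\log(60r/t)\int_t^{60r}s|\partial_su(y,s)|^2ds
$$
over $\Omega$. This proves \eqref{eq:graph2}.
\end{proof}

\subsection{Two good-$\lambda$ inequalities}

\begin{proposition}\label{prop:local}
Let $0<p<\infty$, let $u$ be harmonic, and let $B_0=B(x_0,r_0)$ with $r_0=4\theta\rho(x_0)$. Then
\begin{align}
\|\mathcal S^0u\|_{L^p(\frac12B_0)}&\lesssim\|\cM u^+\|_{L^p(3B_0)},\label{eq:local1}\\
\Big\|\sup_{0<t\leq r_0}|u|\Big\|_{L^p(B_0)}&\lesssim\|\Sc u+\cM\Sc u\|_{L^p(3B_0)}+\mu(B_0)^{1/p}\sup_{B_0}|u(\cdot,r_0)|.\label{eq:local2}
\end{align}
\end{proposition}

\begin{proof}
All radii and heights below are at most $10^4r_0=c\rho(x_0)/25$, so the local estimates of Section \ref{sec:geometry} apply.

Let $\cF\geq0$ be bounded, lower semicontinuous, and zero outside $3B_0$. By the Vitali lemma, $O=\{\cF>\lambda\}$ is covered by balls $Q=B(z,r)$ with $r=d(z,M\setminus O)\leq6r_0$ and $\sum\mu(Q)\lesssim\mu(O)$. For each $Q$, fix $x'\notin O$ with $d(z,x')=r$. Suppose that, for a function $\cG$, all small $\gamma$ and all $\lambda>\lambda_0$, we have
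\begin{equation}\label{eq:goodlambda}
\mu(W)\leq C\gamma^2\mu(Q),\qquad W=\{x\in Q:\cF(x)>2\lambda,\ \cG(x)\leq\gamma\lambda\}.
\end{equation}
Sum over $Q$, integrate against $\lambda^{p-1}d\lambda$, and take $\gamma$ small. This gives
$$
\|\cF\|_p^p\lesssim\lambda_0^p\,\mu(B_0)+\|\cG\|_{L^p(3B_0)}^p .
$$
We verify \eqref{eq:goodlambda} for two choices of $\cF$, uniformly in a parameter $\varepsilon>0$. Letting $\varepsilon\downarrow0$ then proves the proposition. We may assume that $W\neq\varnothing$.

\smallskip\noindent\emph{The area function.}
Put $\varphi(s)=\min\{1,(2-s)_+\}$, $\cG=\cM u^+$, $\lambda_0=0$, and
$$
\cF(x)^2=\int_\varepsilon^{r_0}\int_{B_0}\varphi\Big(\frac{d(x,y)}t\Big)|\nabla u|^2\frac{t\,d\mu(y)\,dt}{V(y,t)}.
$$
Let $x\in W$. We have
$$
\varphi(d(x,y)/t)\leq\varphi(d(x',y)/t)+(2r/t)\one_{\{d(x,y)<2t\}}.
$$
On each dyadic interval of heights, apply Caccioppoli's inequality and \eqref{eq:radial}. It follows that the part of $\cF(x)^2$ with $t\geq2r$ is at most $\lambda^2+C\gamma^2\lambda^2\sum_{l\geq0}2^{-l}$. For small $\gamma$, the part with $t<2r$ therefore exceeds $\lambda^2$. In particular, $\varepsilon<2r$. By Tonelli and doubling,
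$$
\lambda^2\mu(W)\lesssim\iint_{\{d(y,W)<2t,\ \varepsilon<t<2r\}}t|\nabla u|^2 .
$$
Apply \eqref{eq:graph1} with $B=5Q$ and $\psi=\max\{d(\cdot,W)/4,\varepsilon/2\}$. By \eqref{eq:radial}, $|u|\lesssim\gamma\lambda$ on the corresponding set $\Omega$. This proves \eqref{eq:goodlambda}.

\smallskip\noindent\emph{The maximal function.}
Put $\cG=\Sc u+\cM\Sc u$, $\lambda_0=\sup_{B_0}|u(\cdot,r_0)|$, and
$$
\cF(x)=\sup\{|u(y,t)|:y\in B_0,\ \varepsilon<t\leq r_0,\ d(x,y)<t/4\},
$$
with $\sup\varnothing=0$. Apply \eqref{eq:osc} along a vertical chain of cylinders in $\Gamma_c(x)$. For $x\in W$, $d(x,y)<s/4$ and $0<s,t\leq c\rho(x)/2$, this gives
\begin{equation}\label{eq:chain}
|u(y,s)-u(x,t)|\lesssim\gamma\lambda\,(1+|\log(s/t)|).
\end{equation}

For $x\in W$, choose $(y,t)$ in the definition of $\cF(x)$ with $|u(y,t)|>2\lambda$. Put $t_x=t$ and $t'=\min\{r_0,t+8r\}$. Either $t'=r_0$ or $d(x',y)<t'/4$, and in both cases $|u(y,t')|\leq\lambda$. If $\gamma$ is small, \eqref{eq:chain} forces $t'>100t$. Hence $t<r/10$ and $r/6\leq t'\leq9r$.

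Put $\tilde u=u-u(z,8r)$. By \eqref{eq:chain}, $|\tilde u(y,t')|\lesssim\gamma\lambda$, so $|\tilde u(y,t)|\geq\lambda-C\gamma\lambda$. Another use of \eqref{eq:chain} gives
\begin{equation}\label{eq:large}
|\tilde u|\geq\lambda/2\quad\text{on }B(x,t_x/4)\times[t_x,4t_x].
\end{equation}

From the balls $B(x,t_x)$, select finitely many disjoint ones $B(x_l,t_l)$ whose fivefold dilates cover $W$. Put
$$
\psi(y)=\min_l\{t_l+4d(y,x_l)\}.
$$
Disjointness gives $t_l\leq\psi\leq2t_l$ on $B(x_l,t_l/4)$. Apply \eqref{eq:graph2} to $\tilde u$, with $B=2Q$. By \eqref{eq:chain}, $|\tilde u(\cdot,120r)|\lesssim\gamma\lambda$ on $4Q$. With \eqref{eq:large} and doubling, we get
$$
\lambda^2\mu(W)\lesssim\iint_\Omega t|\nabla u|^2+\gamma^2\lambda^2\mu(Q).
$$

Let $W'=61Q\cap\{\Sc u\leq2^{2/p}\gamma\lambda\}$. If $(y,t)\in\Omega$, then $d(y,x_l)<t/4$ for some $l$. Since $\cM\Sc u(x_l)\leq\gamma\lambda$, at least half of $B(x_l,t/2)$ lies in $W'$. Thus $\mu(W'\cap B(y,t))\gtrsim V(y,t)$, and Tonelli gives
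$$
\iint_\Omega t|\nabla u|^2\lesssim\int_{W'}(\Sc u)^2\,d\mu\lesssim\gamma^2\lambda^2\mu(Q).
$$
This proves \eqref{eq:goodlambda}.
\end{proof}

\section{Bounds at large heights}\label{sec:top}

In this section we assume \eqref{eq:criterion}. The scales $R$ and $r$ range over $1,2,4,\dots$, and terms with index $1/2$ are zero.

\subsection{The weights}
Put
$$
g_R=\sum_jV_j(R)^{-1/p}\one_{E_j\cap D_{8R}},\qquad H_R=J_Rg_R=\sum_jV_j(R)^{-1/p}\omega_{j,R}.
$$
Parts (a) and (c) of Lemma \ref{lem:weights} hold for $H_R$ by linearity.

\begin{lemma}\label{lem:H}
For every nonnegative sequence $(\beta_R)$,
\begin{equation}\label{eq:sum}
\Big\|\sum_R\beta_RH_R\Big\|_p^p\lesssim\sum_R\beta_R^p .
\end{equation}
Moreover, $H_{R/2}\lesssim H_R$ on $M$, and
\begin{equation}\label{eq:Hsize}
(\rho/R)^{2+\nu/p}\lesssim v^{1/p}H_R\lesssim1\qquad\text{on }\{\rho\leq R\}.
\end{equation}
\end{lemma}

\begin{proof}
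For $p\leq1$, \eqref{eq:sum} follows from Lemma \ref{lem:weights}(d) and \eqref{eq:criterion}. For $p>1$ and $\phi\geq0$,
$$
\int\phi\sum_R\beta_RH_R\,d\mu\leq\int\Big(\sup_{s>0}e^{-s\Delta}\phi\Big)\sum_R\beta_Rg_R\,d\mu .
$$
Stein's maximal theorem \cite[Chapter III]{St} bounds this supremum on $L^{p/(p-1)}$. By \eqref{eq:volume} and Young's inequality for sequences,
$$
\Big\|\sum_R\beta_Rg_R\Big\|_p^p\lesssim\sum_r\Big(\sum_{R\geq r/16}(r/R)^{\delta/p}\beta_R\Big)^p\lesssim\sum_R\beta_R^p .
$$
This proves \eqref{eq:sum}. Next, $J_{R/2}\leq4J_R$ on nonnegative functions and $g_{R/2}\lesssim g_R$, so $H_{R/2}\lesssim H_R$. The lower bound in \eqref{eq:Hsize} follows from Lemma \ref{lem:weights}(b) and \eqref{eq:volume}. The upper bound follows from Lemma \ref{lem:weights}(a) and $\|H_R\|_p\lesssim1$.
\end{proof}

\subsection{Continuation in the height variable}

\begin{lemma}\label{lem:analytic}
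Let $A\geq1$ and $\eta>0$. Let $w$ be harmonic, $y\in M$ and $\rho=\rho(y)$. Let $b$ be the supremum of $|w|$ on $B(y,\theta\rho/2)\times(\theta\rho/2,2A\rho)$. Then
$$
\sup_{\theta\rho\leq t\leq A\rho}|w(y,t)|\leq C_{A,\eta}\sup_{\theta\rho\leq t\leq2\theta\rho}|w(y,t)|+\eta b .
$$
\end{lemma}

\begin{proof}
Each $\partial_t^lw$ is harmonic. Apply Caccioppoli's inequality $l$ times, on cylinders about $(y,t)$ whose radii decrease in equal steps from $\theta\rho/2$ to $\theta\rho/4$. Then apply \eqref{eq:MV}. We obtain
$$
|\partial_t^lw(y,t)|\leq C(Cl/\rho)^l\,b,\qquad\theta\rho\leq t\leq A\rho .
$$
So $s\mapsto w(y,\rho s)/b$ extends holomorphically, with a uniform bound, to a fixed connected complex neighbourhood of $[\theta,A]$. If the assertion failed, Montel's theorem would give a nonzero holomorphic function on this neighbourhood that vanishes on $[\theta,2\theta]$.
\end{proof}

\subsection{The pointwise majorant}

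\begin{proposition}\label{prop:top}
Let $\sigma\in\{0,1\}$. Let $w$ be harmonic, with $\rho^\sigma w$ bounded on $\{t\geq\theta\rho\}$. Put
$$
\ell_R=\sup\{v(y)^{1/p}\rho(y)^\sigma|w(y,t)|:R/2<\rho(y)\leq R,\ \theta\rho(y)/4\leq t\leq2\theta\rho(y)\}.
$$
There are numbers $\beta_R\geq0$ with $\sum_R\beta_R^p\lesssim\sum_R\ell_R^p$ such that
\begin{equation}\label{eq:majorant}
R^\sigma|w(y,t)|\lesssim\beta_RH_R(y),\qquad\rho(y)\leq R,\quad\theta R\leq t\leq3R.
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=2+\nu/p$ and define
\begin{align*}
a_R&=\sup\{v(y)^{1/p}\rho(y)^{\sigma+\kappa}t^{-\kappa}|w(y,t)|:R/2<\rho(y)\leq R,\ t\geq\theta\rho(y)\},\\
\beta_R&=\sup\{R^{\sigma+\kappa}t^{-\kappa}|w(y,t)|/H_R(y):\rho(y)\leq R,\ t\geq\theta R\}.
\end{align*}
These numbers are finite, $a_R^p\leq C_wR^\nu$, and \eqref{eq:majorant} holds. It remains to estimate $\sum\beta_R^p$.

\smallskip\noindent\emph{The region over the compact part.}
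We claim that, for small $0<\varepsilon\leq1/4$,
\begin{equation}\label{eq:step1}
\beta_R\leq C_\varepsilon\max_{\varepsilon R\leq r\leq R}a_r+C\varepsilon^\delta\beta_{R/2},
\end{equation}
with $C$ independent of $\varepsilon$. Points with $\varepsilon R\leq\rho(y)\leq R$ are covered by the lower bound in \eqref{eq:Hsize}. So let $\rho(y_0)<\varepsilon R$ and $t_0\geq\theta R$. Put
$$
\mathcal C=D_{\varepsilon R}\times(t_0-\theta R/2,\,t_0+\theta R/2),\qquad\tilde w=R^{\sigma+\kappa}t_0^{-\kappa}w .
$$
On $\overline{\mathcal C}$ we have $\theta R/2\leq t\leq3t_0/2$. By Lemma \ref{lem:H}, $|\tilde w|\leq\alpha_1H_R$ on the lateral boundary and $|\tilde w|\leq\alpha_2H_R$ on the top and bottom, where
$$
\alpha_1=C_\varepsilon\max_{\varepsilon R\leq r\leq R}a_r,\qquad\alpha_2=C\beta_{R/2}.
$$
Let $H'=J_R(H_R\one_{D_{\varepsilon R}})$. By Lemma \ref{lem:weights}(c), $H'\leq C\varepsilon^\delta H_R\leq H_R/2$ for small $\varepsilon$. Thus on $D_{\varepsilon R}$,
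$$
R^2\Delta H_R\geq-H_R,\qquad R^2\Delta H'=H_R-H'\geq H_R/2 .
$$
Consequently, the function
$$
\Psi=\Big(\alpha_1+\alpha_2\frac{4(t-t_0)^2}{\theta^2R^2}\Big)H_R+(2+16\theta^{-2})(\alpha_1+\alpha_2)H'
$$
satisfies, in $\mathcal C$,
$$
R^2(\Delta-\partial_t^2)\Psi\geq\big[-(\alpha_1+\alpha_2)-8\theta^{-2}\alpha_2+(1+8\theta^{-2})(\alpha_1+\alpha_2)\big]H_R\geq0 .
$$
Also $\Psi\geq|\tilde w|$ on $\partial\mathcal C$. The maximum principle gives
$$
|\tilde w(y_0,t_0)|\leq\big(\alpha_1+C\varepsilon^\delta(\alpha_1+\alpha_2)\big)H_R(y_0),
$$
which proves \eqref{eq:step1}.

For $R_1\geq1$, put $\lambda_R=(1+R/R_1)^{-(\kappa-1)p}$. These weights decrease in $R$, and $\sum\lambda_Ra_R^p<\infty$ by the choice of $\kappa$. Fix $\varepsilon$ small. Raise \eqref{eq:step1} to the power $p$, multiply by $\lambda_R$, and sum over an initial segment of scales. The last term can be absorbed, and we get, uniformly in $R_1$,
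\begin{equation}\label{eq:beta-a}
\sum_R\lambda_R\beta_R^p\lesssim\sum_R\lambda_Ra_R^p .
\end{equation}

\smallskip\noindent\emph{Reduction to small heights.}
Let $A$ be a large power of $2$, and let $(y,t)$ be as in the definition of $a_R$. If $t\geq\theta AR$, the upper bound in \eqref{eq:Hsize} gives
$$
v(y)^{1/p}\rho(y)^{\sigma+\kappa}t^{-\kappa}|w(y,t)|\leq A^{-\kappa}\beta_{AR}\,v(y)^{1/p}H_{AR}(y)\leq CA^{-\kappa}\beta_{AR}.
$$
Otherwise $t\leq A\rho(y)$, and Lemma \ref{lem:analytic} applies. A point $(z,s)$ of the cylinder in that lemma satisfies $r/2<\rho(z)\leq r$ for some $r\in\{R/2,R,2R\}$. At this point, $v^{1/p}\rho^\sigma|w|$ is at most $(4A)^\kappa a_r$ if $s\geq\theta\rho(z)$, and at most $\ell_r$ otherwise. Hence, for every $\eta>0$,
$$
a_R^p\leq CA^{-\kappa p}\beta_{AR}^p+\sum_{r\in\{R/2,R,2R\}}\big(\eta a_r^p+C_{A,\eta}\ell_r^p\big).
$$
Since $\lambda_R\leq A^{(\kappa-1)p}\lambda_{AR}$, estimate \eqref{eq:beta-a} gives
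$$
\sum_R\lambda_Ra_R^p\leq C(A^{-p}+\eta)\sum_R\lambda_Ra_R^p+C_{A,\eta}\sum_R\ell_R^p .
$$
Choose $A$ large and $\eta$ small, and absorb the first term, which is finite. Use \eqref{eq:beta-a} again and let $R_1\to\infty$.
\end{proof}

\section{The two-sided $L^p$ estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (i) implies (ii), with $Tf(x)=\one_{\Gamma_c(x)}\nabla P_tf$ and with $\mathcal H$ the space of vector fields that are square integrable for $t\,d\mu\,dt/V(y,t)$. Section \ref{sec:counter} shows that (ii) implies (iii).

Assume (iii), and let $u=P_tf$. By \eqref{eq:apriori}, Proposition \ref{prop:top} applies to $w=\partial_t^\sigma u$ for $\sigma=0,1$. Let $\theta\rho(y)/4\leq t\leq2\theta\rho(y)$ and $x\in B(y,\theta\rho(y)/16)$. Then $\Gamma_c(x)$ contains $B(y,t/4)\times(3t/4,5t/4)$. By \eqref{eq:MV},
$$
|u(y,t)|\leq\Nc f(x),\qquad\rho(y)|\partial_tu(y,t)|\lesssim\Sc f(x).
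$$
Integrate the $p$th powers over these $x$ and sum over the shells. The sequences $\beta^{(\sigma)}$ given by Proposition \ref{prop:top} then satisfy
\begin{equation}\label{eq:betas}
\sum_R(\beta_R^{(0)})^p\lesssim\|\Nc f\|_p^p,\qquad\sum_R(\beta_R^{(1)})^p\lesssim\|\Sc f\|_p^p .
\end{equation}

\smallskip\noindent\emph{The lower estimate.}
Let $B_0$ be as in Proposition \ref{prop:local}, $y\in B_0$, and $s\geq r_0$. Then $s\geq2\theta\rho(y)$, so the dyadic $R$ with $\theta R\leq s<2\theta R$ satisfies $R\geq\rho(y)$. Since $u(y,s)\to0$ as $s\to\infty$, estimate \eqref{eq:majorant} and Lemma \ref{lem:weights}(a) give
$$
\sup_{t\geq r_0}|u(y,t)|\leq\int_{r_0}^\infty|\partial_su(y,s)|\,ds\lesssim\sum_{R\geq\rho(y)}\beta^{(1)}_RH_R(y)\lesssim\inf_{B_0}\sum_R\beta^{(1)}_RH_R .
$$
This also bounds the last term of \eqref{eq:local2}. Summing over a Whitney covering by such balls, and using \eqref{eq:sum} and \eqref{eq:betas}, we obtain
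$$
\|P_*f\|_p^p\lesssim\|\Sc f+\cM\Sc f\|_p^p+\Big\|\sum_R\beta_R^{(1)}H_R\Big\|_p^p\lesssim\|\Sc f\|_p^p .
$$

\smallskip\noindent\emph{The upper estimate.}
Summing \eqref{eq:local1} over a Whitney covering gives $\|\mathcal S^0u\|_p\lesssim\|P_*f\|_p$. By Caccioppoli's inequality and \eqref{eq:radial}, the part of $\Sc f(x)$ with $\theta\rho(x)\leq t\leq8\rho(x)$ is at most $C\cM u^+(x)$.

The remaining heights lie in intervals $[R,2R]$ with $R\geq4\rho(x)$ dyadic. Write $H=H_R$. Let $0\leq\zeta\leq1$ satisfy $|\nabla\zeta|\lesssim1/R$, with $\zeta=1$ on $D_{R/2}\times[R,2R]$ and $\zeta=0$ outside $D_R\times(R/2,3R)$. Test the equation for $u$ with $\zeta^2u/H^2$, and test $\Delta H\geq-R^{-2}H$ with $\zeta^2/H$. This gives
\begin{align*}
\iint\zeta^2\frac{|\nabla u|^2}{H^2}&\leq4\iint\frac{u^2}{H^2}\,|\nabla\zeta-\zeta\nabla\log H|^2,\\
\iint\zeta^2|\nabla\log H|^2&\lesssim\iint\big(|\nabla\zeta|^2+R^{-2}\zeta^2\big)\lesssim\mu(D_R)/R .
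\end{align*}
By \eqref{eq:majorant}, $|u|\lesssim\beta_R^{(0)}H$ on the support of $\zeta$. For $y\in B(x,c\rho(x))$ we have $y\in D_{R/2}$ and $H(y)\approx H(x)$. We also have $V(y,R)\gtrsim\mu(D_R)$. Indeed, $B(y,R)\supset D_{R/4}$ for large $R$, and bounded $R$ is covered by compactness. Therefore
$$
\int_R^{2R}\int_{B(x,c\rho(x))}|\nabla u|^2\frac{t\,d\mu(y)\,dt}{V(y,t)}\lesssim\big(\beta_R^{(0)}H_R(x)\big)^2 .
$$
We have shown that
$$
\Sc f\lesssim\mathcal S^0u+\cM u^++\sum_R\beta_R^{(0)}H_R .
$$
Estimates \eqref{eq:sum}, \eqref{eq:betas} and \eqref{eq:N-radial} complete the proof of (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
For $p\geq1$, \eqref{eq:Lambda} gives
$$
V_i^{1-p}\Lambda_{ij}^p=(\Lambda_{ij}/V_i)^{p-1}\Lambda_{ij}\lesssim V_j .
$$
For $p>1$, Stein's maximal theorem gives $\|P_*f\|_p\approx\|f\|_p$. This proves (1).

For (2), let $p<1$. If $m=n$, use \eqref{eq:Lambda}. If $m>n>2$, then $I_i\approx1$ and $\Lambda_{ij}\approx R^2$. The largest quotient in \eqref{eq:criterion} is then comparable to $R^{m-n-(m-2)p}$. Finally, let $m>n$ and $n\leq2$, and take $n_i=m$, $n_j=n$. Then $I\approx I_i$, so $\Lambda_{ij}\approx R^2/I_j\gtrsim R^n/\log(2R)$. The quotient is at least a constant times $R^{(m-n)(1-p)}(\log 2R)^{-p}$, which is unbounded.
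\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
For $p\geq p_0$, apply Corollary \ref{cor:range}. For $p<p_0$, assertion (ii) of Theorem \ref{thm:main} fails, so the equivalence fails on $C_c^\infty(M)$. By \cite[Theorem 5.1]{CLY}, $\|\Sc f\|_p\lesssim\|\Nc f\|_p$ holds on $C_c^\infty(M)$ for $0<p<2$. Hence the opposite inequality is the one that fails.
\end{proof}

\section{Further discussions}\label{sec:further}

The exponent $p_0$ also tells how far the cones can be enlarged. Let $M=\mathbb R^m\sharp\mathcal R^n$, $m>n\geq3$, and denote its ends by $E_m$ and $E_n$. Put $\rho_m=\rho$ on $E_m$ and $\rho_m=1$ elsewhere. For $0\leq\gamma\leq1$, define
$$
\mathcal N^{(\gamma)}f(x)=\sup\{|P_tf(y)|:d(x,y)<t,\ \rho_m(y)>\rho_m(x)^\gamma/2\}.
$$
For $\gamma=0$ this is the full cone, which is shown in \cite{CLY} to give an unbounded operator. For every $\gamma$ the region contains $\Gamma_c(x)$, and it is the full cone when $x\notin E_m$.

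\begin{proposition}
For $1<p<\infty$, the operator $\mathcal N^{(\gamma)}$ is bounded on $L^p(M)$ if and only if $\gamma p\geq p_0$.
\end{proposition}

\begin{proof}
On $E_m$ we have $G_m\lesssim R^{-2}\rho^{2-m}$. Hence \eqref{eq:cross} and $\omega_{j,R}\leq1$ give
$$
H_R\lesssim R^{-m/p}+R^{-n/p}\rho_m^{2-m}.
$$
If $d(x,y)<t$ and $(y,t)\notin\Gamma_c(x)$, then $\rho(x)$ and $\rho(y)$ are at most $(1+1/c)t$. Apply \eqref{eq:majorant} with the least dyadic $R\geq(1+1/c)t$. We get
$$
(\mathcal N^{(\gamma)}f)^p\lesssim(\Nc f)^p+\sum_R(\beta_R^{(0)})^p\big(R^{-m}+R^{-n}\rho_m^{-\gamma p(m-2)}\big)\one_{\{\rho\leq R\}}.
$$
If $\gamma p(m-2)\geq m-n$, the functions multiplying $(\beta_R^{(0)})^p$ have uniformly bounded integrals. Boundedness follows from \eqref{eq:betas}.

Conversely, let $f$ be the indicator of $E_n\cap\{R<\rho<2R\}$, with $R$ large. By \cite{GS}, the heat kernel of $M$ satisfies
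$$
h_s(y,z)\gtrsim s^{-n/2}\rho(y)^{2-m}e^{-Cd(y,z)^2/s},\qquad y\in E_m,\ z\in E_n,\ s\geq1 .
$$
Subordination gives $P_{10R}f(y)\gtrsim R^{\gamma(2-m)}$ for $y\in E_m$ with $\rho(y)=2R^\gamma$. The point $(y,10R)$ belongs to the region of every $x\in E_m$ with $R<\rho(x)<2R$. So boundedness forces $R^{m-\gamma p(m-2)}\lesssim R^n$, that is, $\gamma p\geq p_0$.
\end{proof}

\begin{remark}
Under \eqref{eq:criterion}, the functions $\Sc f$, $\Nc f$ and $P_*f$ define the same Hardy space $H^p(M)$. For $p=1$ and $M=\mathbb R^m\sharp\mathcal R^n$, this space has the atomic description given in \cite{CLY}. We have not treated atomic decompositions for $p<1$ or for general ends.
\end{remark}

\end{document}
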